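\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\repC}{\mathsf{C}}
\newcommand{\repL}{\mathsf{L}}
\newcommand{\repM}{\mathsf{M}}
\newcommand{\repS}{\mathsf{S}}
\newcommand{\repT}{\mathsf{T}}
\newcommand{\repV}{\mathsf{V}}
\newcommand{\repW}{\mathsf{W}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{\bf Tensor products of irreducible unitary representations\\
of the quantum Lorentz group}
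\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the tensor product of any two irreducible unitary representations of
the quantum Lorentz group $SL_q(2,\Cbb)$, for $0<q<1$. Equivalently, we determine
the fusion rules of the Hilbert modules over the affine Temperley--Lieb category
with loop weight larger than two. This completes the quantum analogue of
Naimark's theorem, which Buffenoir and Roche proved for two representations of
the principal series.

The product of two infinite-dimensional irreducible representations contains the
principal series of the appropriate parity, with Lebesgue measure class and
multiplicity one. There is one further summand exactly when both factors belong
to the complementary series and their parameters satisfy $\theta_1+\theta_2>1$.
It is a complementary series representation with parameter
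$\theta_1+\theta_2-1$. As an application, we classify the closed tensor ideals
of the unitary dual.

The proof uses link states on a disc with two holes and the moments of a central
element. It does not require Clebsch--Gordan coefficients.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The quantum Lorentz group $SL_q(2,\Cbb)$ was constructed by Podle\'s and
Woronowicz \cite{PW90} as the Drinfeld double of $SU_q(2)$. Its irreducible
unitary representations were classified by Pusz \cite{P93}. They consist of a
principal series, two complementary series and two characters. The same list
appears in subfactor theory, in the classification of Hilbert modules over
annular Temperley--Lieb diagrams \cite{J01,JR06,GJ16}. The reason is that both
kinds of representations are objects of a unitary Drinfeld center
\cite{NY16,GJ16,PSV18}. The complementary series plays a special role there. It
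connects the principal series to the trivial representation, and it underlies
the approximation properties of free quantum groups and of
Temperley--Lieb--Jones subfactors \cite{DFY14,PV15}.

Once the irreducible representations are known, the next problem is to decompose
their tensor products. For the classical group $SL(2,\Cbb)$, Naimark solved it in
three papers \cite{N59}, which treat the products with zero, one and two factors
in the complementary series. Buffenoir and Roche \cite{BR00}, building on
\cite{BR99}, proved the quantum version of the first of these results. They
expressed the intertwiners through $q$-Racah and Askey--Wilson polynomials and
normalised them using the Haar measure. To our knowledge, the other two cases
have remained open. In this paper, we settle both, by an argument that also
covers the first.

There is also an algebraic theory of fusion for affine Temperley--Lieb modules,
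developed by Ikhlef and Morin-Duchesne \cite{IMD22,IMD24}, see also \cite{I26}.
It involves no Hilbert space completion, and so it does not determine the
measures that appear in a unitary decomposition. We use two of its tools: link
states with two marked points, and the action of the braid transfer matrices on
the graded pieces of their filtration. The description of fusion of Hilbert
modules by diagrams with two holes goes back to Das, Ghosh and Gupta
\cite{DGG14}.

\medskip
We now describe the results. Fix $0<q<1$. The principal series consists of the
modules $\repW_{k,z}$ with $k\in\Zbb_{\ge0}$ and $|z|=1$, where
$\repW_{0,z}=\repW_{0,1/z}$. The complementary series consist of the modules
$\repC^\veps_\theta=\repW_{0,\veps q^\theta}$ with $0<\theta<1$ and $\veps=\pm1$.
The two characters are denoted by $\repV^\pm$, and they satisfy
$\repV^\veps\boxtimes\repW_{k,z}\simeq\repW_{k,\veps z}$. For an integer $e$, we
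set
\begin{equation}\label{eq:L}
 \repL_e=\bigoplus_{\substack{k\ge0\\ k\equiv e \bmod 2}}
 \int^\oplus \repW_{k,z}\,|\dd z|\,,
\end{equation}
where $z$ runs over the unit circle for $k\ge1$, and over its upper half for
$k=0$.

First, we prove that any two modules in the principal or complementary series
satisfy
\begin{equation}\label{eq:main}
 \repW_{a,x}\boxtimes\repW_{b,y}\simeq
 \begin{cases}
 \repL_0\oplus\repC^{\veps_1\veps_2}_{\theta_1+\theta_2-1}
 &\text{if }\repW_{a,x}=\repC^{\veps_1}_{\theta_1},\
 \repW_{b,y}=\repC^{\veps_2}_{\theta_2}\text{ and }\theta_1+\theta_2>1,\\[3pt]
 \repL_{a+b}&\text{otherwise.}
 \end{cases}
\end{equation}

Second, in the first case of \eqref{eq:main}, we compute the weight of the
discrete summand. The product of the two unit spherical vectors has a component
in this summand of squared norm
\begin{equation}\label{eq:mass}
 \frac{[\theta_1+\theta_2-1]}{[\theta_1][\theta_2]}\,,
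 \qquad\text{where}\qquad [s]=\frac{q^{-s}-q^s}{q^{-1}-q}\,.
\end{equation}

Lastly, we show that the non-empty closed tensor ideals of the unitary dual form
a single chain indexed by $[0,1]$. The corresponding question for $SL(2,\Cbb)$
and other groups of rank one was studied in \cite{dLS19,S20}.

\medskip
The paper is organised as follows. Section~\ref{sec:background} reviews the
affine Temperley--Lieb category and reduces the decomposition of a Hilbert module
to a sequence of spectral problems. In Section~\ref{sec:fusion}, we define the
fusion modules and show that each of these problems has a non-zero cyclic vector.
In Section~\ref{sec:decomp}, we determine the measure classes of these vectors
and prove \eqref{eq:main}. Section~\ref{sec:qg} transfers the result to quantum
groups, and Section~\ref{sec:conclusion} contains closing remarks. Two technical
proofs are given in Appendices~\ref{app:basis} and~\ref{app:decay}.

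%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The affine Temperley--Lieb category and its Hilbert modules}
\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we fix our conventions and state the known results that we use.

\subsection{Definition of the category}

Let $\delta=q+q^{-1}>2$, and let $\cC$ be the Temperley--Lieb--Jones
$C^*$-tensor category with loop weight $\delta$. It is generated by an object
$X$, and $\Hom(X^{N},X^{N'})$ has a basis of non-crossing diagrams in a
rectangle. Its simple objects $X_n$ are the images of the Jones--Wenzl projectors
$P_n$ on $X^n$. The categorical trace $\Tr$ is positive, and $\Tr P_n=[n+1]$. We
denote by $U_n$ the Chebyshev polynomials, normalised by
\begin{equation}
 U_n(z+z^{-1})=z^n+z^{n-2}+\dots+z^{-n}.
\end{equation}

An \emph{affine diagram} from $N$ to $N'$ is a system of disjoint curves in an
annulus, ending on $N$ inner nodes and $N'$ outer nodes. Diagrams are taken up to
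isotopies that fix the boundary, and a contractible loop is replaced by the
factor $\delta$. The category is generated by the rotations $\Omega^{\pm1}$ by
one node, the caps $c_j$ from $N$ to $N-2$ nodes, with $j$ taken modulo $N$, and
the cups $c_j^\dagger$. Here $\dagger$ is the antilinear reflection that
exchanges the two boundary circles. For $N=0$, we write $f$ for the
non-contractible loop.

Cutting the annulus along a radial \emph{seam} turns affine diagrams into
rectangular ones. Conversely, for $Y\in\cC$, a morphism
\begin{equation}\label{eq:D}
 D\in\Hom(X^{N'}\otimes Y,\ Y\otimes X^N)
\end{equation}
has a \emph{closure} $\wh D$, an affine morphism from $N$ to $N'$, obtained by
joining the two copies of $Y$ across the seam. Closures span the affine morphism
spaces. The relations between them are generated by sliding morphisms of $\cC$
across the seam \cite{GJ16}.

A \emph{Hilbert module} $\repM$ is a sequence of Hilbert spaces $\repM(N)$,
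$N\ge0$, on which the affine diagrams act by bounded operators, with $\dagger$
acting as the adjoint. Inner products are linear in the second argument.

\subsection{The standard modules $\repW_{k,z}$}\label{sec:standard}

For $k\ge0$ and $z\in\Cbb^\times$, the standard module $\repW_{k,z}$ is generated
by a vector $\xi_{k,z}\in\repW_{k,z}(k)$, subject to the relations
\begin{equation}
 c_j\,\xi_{k,z}=0,\qquad \Omega\,\xi_{k,z}=z\,\xi_{k,z}\quad(k\ge1),\qquad
 f\,\xi_{0,z}=(z+z^{-1})\,\xi_{0,z}.
\end{equation}
The space $\repW_{k,z}(N)$ has a finite basis of \emph{link states}. These are
the diagrams without loops in which all $k$ inner nodes are joined to outer
nodes, taken up to rotation of the inner circle.

The irreducible Hilbert modules are the following
\cite[Section~5]{GJ16}, see also \cite{J01,JR06}:
\begin{itemize}
\item the principal series $\repW_{k,z}$, with $k\ge0$ and $|z|=1$;
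\item the complementary series $\repC^\veps_\theta=\repW_{0,\veps q^\theta}$,
with $0<\theta<1$ and $\veps=\pm1$;
\item the irreducible quotients $\repV^\veps$ of $\repW_{0,\veps q}$, with
$\veps=\pm1$.
\end{itemize}
In the first two cases, the inner product is the invariant form with
$\|\xi_{k,z}\|=1$, and it is positive definite on the span of the link states.
Indeed, by \cite{GL98} it can only be degenerate if $z^2=(-q)^{\pm m}$ for some
$m\in\{k+2,k+4,\dots\}$. We assign the \emph{parameter} $\theta=0$ to the
principal series and $\theta=1$ to $\repV^\pm$.

\subsection{The central elements}

Set $A=\mathrm{i}q^{1/2}$, so that $\delta=-A^2-A^{-2}$. We resolve crossings by
the Kauffman bracket rule, with weights $A$ and $A^{-1}$ \cite{KL94}.

\paragraph{The braid transfer matrices.}
Let $F$ and $\bar F$ be the two affine morphisms from $N$ to $N$ in which a
non-contractible loop passes over, or under, $N$ radial strands. By the second
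Reidemeister move, they commute with all affine diagrams. For $N=0$, both equal
$f$. For $N\ge1$, we name them so that
\begin{equation}\label{eq:Flead}
 F=A^N\Omega+A^{-N}\Omega^{-1}+\cdots,\qquad
 \bar F=A^{-N}\Omega+A^{N}\Omega^{-1}+\cdots,
\end{equation}
where the omitted diagrams have fewer than $N$ through lines. On $\repW_{k,z}$,
they therefore act by the scalars
\begin{equation}\label{eq:fk}
 f_k(z)=A^kz+A^{-k}z^{-1},\qquad \bar f_k(z)=A^{-k}z+A^kz^{-1}.
\end{equation}
We define $\tau_j=A^{2j}+A^{-2j}=(-1)^j(q^j+q^{-j})$ and
$R_j(s,t)=s^2+t^2-\tau_j\,st+\tau_j^2-4$. We have
$f_k^2+\bar f_k^2=\tau_k(z^2+z^{-2})+4$ and $f_k\bar f_k=z^2+z^{-2}+\tau_k$, and
hence
\begin{equation}\label{eq:R}
 R_j\big(f_k(z),\bar f_k(z)\big)=(\tau_k-\tau_j)(z^2+z^{-2}-\tau_j).
\end{equation}
For $j,k\ge0$, this Laurent polynomial is zero if and only if $j=k$.

\paragraph{The coloured loops.}
The closure of $P_n$ in an annulus is $U_n(f)$ \cite{KL94}. On $N$ nodes, we thus
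have $U_n(F)=\wh B_{n,N}$, where
$B_{n,N}\colon X^N\otimes X_n\to X_n\otimes X^N$ is the crossing of $X_n$ with
$N$ strands. Its norm satisfies
\begin{equation}\label{eq:Bnorm}
 \|B_{n,N}\|\le(1+\delta)^N q^{-nN/2}.
\end{equation}
To see this, expand the $n$ crossings of $B_{n,1}$. If two neighbouring crossings
are resolved differently, one of the projectors $P_n$ is capped and the term
vanishes. The two remaining terms have coefficients $A^{\pm n}$, and their
diagrams have norms at most $1$ and $\delta$. This proves \eqref{eq:Bnorm} for
$N=1$, and $B_{n,N}$ is a product of $N$ such crossings.

\subsection{The lowest-weight decomposition}

For a Hilbert module $\repM$, let $\Lambda_k\subseteq\repM(k)$ be the joint
kernel of the caps, so that $\Lambda_k=\repM(k)$ for $k=0,1$. It carries the
unitary operator $\Omega$ for $k\ge1$, and the self-adjoint operator $f$ for
$k=0$. Let $\repM^{[k]}$ be the closed submodule generated by $\Lambda_k$. The
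following reduction is essentially due to Jones \cite{J01}.

\begin{Proposition}\label{prop:low}
We have an orthogonal decomposition $\repM=\bigoplus_{k\ge0}\repM^{[k]}$. Suppose
that $v\in\Lambda_k$ is cyclic for $\Omega^{\pm1}$, or for $f$ if $k=0$, with
spectral measure $\mu$. Then
\begin{equation}
 \repM^{[k]}\simeq\int^\oplus\repW_{k,z}\,\dd\mu .
\end{equation}
For $k=0$, the integration variable is $t=z+z^{-1}\in[-\delta,\delta]$, and the
fibre at $t=\pm\delta$ is $\repV^\pm$.
\end{Proposition}

\begin{proof}
The orthogonal complement of $\Lambda_k$ in $\repM(k)$ is the closed span of the
spaces $c_j^\dagger\repM(k-2)$. By induction, the submodules $\repM^{[k]}$ span
$\repM$. A diagram with $k$ inner nodes and fewer than $k$ through lines factors
through a cap, so it kills $\Lambda_k$. This gives the orthogonality.

It also shows that, for two diagrams $g,g'$ from $k$ to $N$, the element
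$g^\dagger g'$ acts on $\Lambda_k$ as a Laurent polynomial in $\Omega$, or a
polynomial in $f$, that does not depend on $\repM$. The map
$g\,v\mapsto(g\,\xi_{k,z})_z$ is therefore an isometric module map. Its range
spans each fibre and is stable under multiplication by $z^{\pm1}$, or by $t$ if
$k=0$. Hence the range is dense.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fusion modules $\repW_{a,x}\boxtimes\repW_{b,y}$}
\label{sec:fusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we recall the tensor product of Hilbert modules. We then find a
cyclic vector in each lowest-weight space of a product of two standard modules.

\subsection{Definition of the fusion product}

An ind-object of $\cC$ is a sum $Z=\bigoplus_m X_m\otimes H_m$, where the $H_m$
are Hilbert spaces. A \emph{unitary half-braiding} on $Z$ is a family of
unitaries $\sigma_Y\colon Y\otimes Z\to Z\otimes Y$, natural in $Y\in\cC$, with
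$\sigma_{Y\otimes Y'}=(\sigma_Y\otimes1)(1\otimes\sigma_{Y'})$. The pairs
$(Z,\sigma)$ form the unitary Drinfeld center of $\cC$ \cite{NY16}.

By \cite{PSV18} and \cite{GJ16}, this center is equivalent to the category of
Hilbert modules. The module attached to $(Z,\sigma)$ is $\repM(N)=\Hom(X^N,Z)$,
with $\langle\xi',\xi\rangle=\Tr(\xi'^*\xi)$. For $\xi\in\repM(N)$,
$\xi'\in\repM(N')$ and $D$ as in \eqref{eq:D}, the action is given by
\begin{equation}\label{eq:action}
 \langle\xi',\wh D\,\xi\rangle=\Tr\big(\Delta_Y(\xi',\xi)\,D\big),\qquad
 \Delta_Y(\xi',\xi)=(\xi'^*\otimes1_Y)\,\sigma_Y\,(1_Y\otimes\xi).
\end{equation}
In particular, rectangular diagrams act by composition on the right. Note that
$\Delta_Y(\xi',\xi)$ is a morphism of $\cC$. We abbreviate $\Delta_{X_n}$ to
$\Delta_n$.

The \emph{fusion product} $\repM\boxtimes\repM'$ is the module attached to
$Z\otimes Z'$, with the half-braiding $(1\otimes\sigma'_Y)(\sigma_Y\otimes1)$.
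For vectors $\xi,\xi'$ of $\repM$ and $\eta,\eta'$ of $\repM'$, the definitions
give
\begin{equation}\label{eq:mult}
 \Delta_n(\xi'\otimes\eta',\xi\otimes\eta)
 =\big(1\otimes\Delta_n(\eta',\eta)\big)\big(\Delta_n(\xi',\xi)\otimes1\big).
\end{equation}
We call a vector of $\repM\boxtimes\repM'$ \emph{algebraic} if it is a finite sum
of vectors $(\xi\otimes\eta)\phi$, with $\phi$ a morphism of $\cC$. The algebraic
vectors are dense.

The module $\repV^\veps$ is attached to the unit object with $\sigma_X=\veps$.
Therefore
\begin{equation}\label{eq:V}
 \repV^\veps\boxtimes\repV^{\veps'}\simeq\repV^{\veps\veps'},\qquad
 \repV^\veps\boxtimes\repW_{k,z}\simeq\repW_{k,z}\boxtimes\repV^\veps
 \simeq\repW_{k,\veps z}.
\end{equation}
It remains to study
\begin{equation}
 \repT=\repW_{a,x}\boxtimes\repW_{b,y},
\end{equation}
where each factor is in the principal or complementary series. We denote their
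parameters by $\theta_1,\theta_2\in[0,1)$. The space $\repT(k)$ vanishes unless
$k\equiv a+b \bmod 2$, and we assume this parity from now on.

\subsection{A basis of link states}

Draw the morphisms $\xi_{a,x}$ and $\xi_{b,y}$ as two holes in a disc, with the
first on the left. Draw $Z$ and $Z'$ as two seams that rise from the holes to the
top of the disc, and place $N$ nodes at the bottom. Consider a system of disjoint
curves with $a$, $b$ and $N$ endpoints on the three boundary circles. Reading
each crossing with a seam as a half-braiding, we obtain a vector of $\repT(N)$.
By the axioms of a half-braiding, this vector only depends on the isotopy class
of the curves. By \eqref{eq:action}, an affine diagram placed along one of the
three circles acts as it does in $\repW_{a,x}$, $\repW_{b,y}$ or $\repT$.

Contractible loops, and loops parallel to a hole, can be replaced by scalars. An
arc from a hole to itself that cuts off a disc makes the vector vanish. A system
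of curves with none of these components is called a \emph{link state} of $\repT$.
Two link states are \emph{equivalent} if they are related by an isotopy that
fixes the outer circle and may rotate the holes. The corresponding vectors then
differ by a non-zero factor.

\begin{Proposition}\label{prop:basis}
Representatives of the equivalence classes of link states with $N$ outer nodes
form a basis of the space of algebraic vectors of $\repT(N)$.
\end{Proposition}

The proof is given in Appendix~\ref{app:basis}.

A link state is \emph{essential} if it has no closed loop, and no arc between
two outer nodes that cuts off a disc. On a pair of pants, a system of essential
arcs is determined by its three numbers of endpoints, up to an isotopy that may
rotate all three circles. Every triple with an even sum occurs \cite{FLP79}. We
fix an essential link state $u_k$ with $k$ outer nodes. It has one of three
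shapes, which are those of the link states in \cite[Section~3.2]{IMD24}:
\begin{itemize}
\item For $k\ge a+b$, all the arcs from the holes end on the outer circle, and
$\frac12(k-a-b)$ further arcs separate the two holes.
\item For $|a-b|\le k<a+b$, there are $\frac12(a+b-k)$ arcs joining the holes,
and the other arcs end on the outer circle.
\item For $k<|a-b|$, there are $\min(a,b)$ arcs joining the holes, and
$\frac12(|a-b|-k)$ arcs that start and end on one hole and encircle the other.
The remaining $k$ arcs end on the outer circle.
\end{itemize}

For $k\ge1$, every essential link state is thus equivalent to $\Omega^ju_k$ for
some $j\in\Zbb$. This integer is unique. Otherwise, a non-zero power of the Dehn
twist along the outer circle would fix the class of the arc of $u_k$ that starts
at the first node. This arc determines a loop around one hole, based at that
node, and the twist conjugates this loop by the outer boundary loop. In the free
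fundamental group, no non-zero power of the outer loop commutes with a loop
around one hole.

\subsection{Cyclic vectors}

Let $\wh u_k$ be the orthogonal projection of $u_k$ on the lowest-weight space
$\Lambda_k$ of $\repT$.

\begin{Proposition}\label{prop:cyclic}
The vector $\wh u_k$ is non-zero. It is cyclic in $\Lambda_k$ for $\Omega^{\pm1}$
if $k\ge1$, and for $f$ if $k=0$.
\end{Proposition}

\begin{proof}
For $k=0$, the link states are the $f^ju_0$ with $j\ge0$, and both claims follow
from Proposition~\ref{prop:basis}.

Let $k\ge1$, and let $I$ be the span of the inessential link states of
$\repT(k)$. If a link state has a closed loop, this loop is parallel to the outer
circle, and then every arc ending on that circle cuts off a disc. Hence every
inessential link state lies in the range of a cup, and $I$ is orthogonal to
$\Lambda_k$. The link states span a dense subspace, and the projection on
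$\Lambda_k$ commutes with $\Omega$. The vectors $\Omega^j\wh u_k$ therefore span
a dense subspace of $\Lambda_k$.

It remains to show that $\Lambda_k\neq0$. Consider
\begin{equation}
 G=\prod_{0\le j<k}R_j(F,\bar F).
\end{equation}
By \eqref{eq:Flead} and \eqref{eq:R}, the factor $R_j(F,\bar F)$ kills
$\Lambda_j$. As it is central, it kills $\repT^{[j]}$. If $\Lambda_k$ were zero,
$G$ would thus vanish on $\repT(k)$.

On the other hand, $I$ is stable under $\Omega^{\pm1}$, and diagrams with fewer
than $k$ through lines map all algebraic vectors into $I$. As in
\cite[Section~3.4]{IMD24}, only the two leading terms of \eqref{eq:Flead} act
modulo $I$. This gives
\begin{equation}
 G\,u_k\equiv\prod_{0\le j<k}(\tau_k-\tau_j)(\Omega^2+\Omega^{-2}-\tau_j)\,u_k
 \mod I .
\end{equation}
By Proposition~\ref{prop:basis}, the vectors $\Omega^ju_k$ are linearly
independent modulo $I$. Hence $G\,u_k\ne0$, and so $\Lambda_k\neq 0$.
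\end{proof}

We denote by $\mu_k$ the spectral measure of $\wh u_k$.
Propositions~\ref{prop:low} and~\ref{prop:cyclic} yield
\begin{equation}\label{eq:Tdecomp}
 \repT\simeq\bigoplus_{k\equiv a+b\bmod 2}\int^\oplus\repW_{k,z}\,\dd\mu_k,
 \qquad \mu_k\neq0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decomposition of $\repW_{a,x}\boxtimes\repW_{b,y}$}
\label{sec:decomp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we determine the measure classes in \eqref{eq:Tdecomp}. We first
estimate the moments of $F$, and then treat the sectors $k=0$ and $k\ge1$ in
turn. The letter $C$ denotes constants that may depend on the modules and the
vectors, but not on $n$.

\subsection{The moments of the central element}

\begin{Proposition}\label{prop:decay}
Let $\repW$ be in the principal or complementary series, with parameter $\theta$.
For all $\xi\in\repW(N)$ and $\xi'\in\repW(N')$, we have
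\begin{equation}
 \|\Delta_n(\xi',\xi)\|\le C\,(n+1)\,q^{n(1-\theta)}.
\end{equation}
\end{Proposition}

The proof is given in Appendix~\ref{app:decay}.

\begin{Proposition}\label{prop:moments}
Every algebraic vector $u\in\repT(k)$ satisfies
\begin{equation}\label{eq:bound}
 |\langle u,U_n(F)\,u\rangle|\le C\,(n+1)^2\,q^{n(1-\theta_1-\theta_2)}\,q^{-nk/2}.
\end{equation}
If $a=b=0$ and $u=\xi_{0,x}\otimes\eta$ with $\eta\in\repW_{0,y}(k)$, then
\begin{equation}\label{eq:exact}
 \langle u,U_n(F)\,u\rangle=\frac{U_n(x+x^{-1})\,U_n(y+y^{-1})}{[n+1]}\,\|\eta\|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{eq:mult} and Proposition~\ref{prop:decay}, we have
$\|\Delta_n(u,u)\|\le C(n+1)^2q^{n(2-\theta_1-\theta_2)}$. By \eqref{eq:action},
\begin{equation}
 |\langle u,U_n(F)\,u\rangle|=\big|\Tr\big(\Delta_n(u,u)B_{n,k}\big)\big|
 \le\delta^k\,[n+1]\,\|\Delta_n(u,u)\|\,\|B_{n,k}\|.
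\end{equation}
Together with \eqref{eq:Bnorm} and $[n+1]\le Cq^{-n}$, this gives
\eqref{eq:bound}.

For the second claim, $\Delta_n(\xi_{0,x},\xi_{0,x})$ is an endomorphism of the
simple object $X_n$. By \eqref{eq:action}, its trace is
$\langle\xi_{0,x},U_n(f)\xi_{0,x}\rangle=U_n(x+x^{-1})$. It is thus the scalar
$\varphi_n=U_n(x+x^{-1})/[n+1]$. Equation \eqref{eq:mult} gives
$\Delta_n(u,u)=\varphi_n\Delta_n(\eta,\eta)$, and hence
$\langle u,U_n(F)u\rangle=\varphi_n\langle\eta,U_n(F)\eta\rangle$. Finally, $F$
acts on $\repW_{0,y}$ by $y+y^{-1}$.
\end{proof}

\subsection{The sector $k=0$}

Here $a+b$ is even. Let $\dd\nu=\frac1{2\pi}\sqrt{4-t^2}\,\dd t$ on $[-2,2]$. The
polynomials $U_n$ are orthonormal for $\nu$. When both factors are in the
complementary series, we write
\begin{equation}
 x=\veps_1q^{\theta_1},\qquad y=\veps_2q^{\theta_2},\qquad
 w=xy/q=\veps_1\veps_2\,q^{\theta_1+\theta_2-1}.
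\end{equation}
In this case, $u_0=\xi_{0,x}\otimes\xi_{0,y}$ is a unit vector.

\begin{Proposition}\label{prop:zero}
If $\theta_1+\theta_2\le1$, the measure $\mu_0$ is equivalent to $\nu$. If
$\theta_1+\theta_2>1$, it is the sum of a measure equivalent to $\nu$ and of one
atom at $w+w^{-1}$, whose mass is \eqref{eq:mass}.
\end{Proposition}

\begin{proof}
We start with a general remark. Let $\lambda$ be a compactly supported signed
measure on $\mathbb R$ whose moments $\ell_n=\int U_n\,\dd\lambda$ decay
exponentially. Then $h=\sum_n\ell_nU_n$ is analytic near $[-2,2]$. The measures
$\lambda$ and $h\nu$ have the same moments, so they are equal. If $\lambda\ne0$,
then $h$ has finitely many zeros in $[-2,2]$.

Let $m_n=\int U_n\,\dd\mu_0=\langle u_0,U_n(F)u_0\rangle$. For
$\theta_1+\theta_2<1$, these moments decay exponentially by \eqref{eq:bound}, and
the remark applies to $\mu_0$.

For $\theta_1+\theta_2\ge1$, both factors are in the complementary series. With
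$p=n+1$, equation \eqref{eq:exact} reads
\begin{equation}
 m_n=\kappa\,w^{-p}\,\frac{(1-x^{2p})(1-y^{2p})}{1-q^{2p}},\qquad
 \kappa=\frac{q^{-1}-q}{(x^{-1}-x)(y^{-1}-y)}.
\end{equation}
The three numbers $|x^2/w|=q^{1+\theta_1-\theta_2}$,
$|y^2/w|=q^{1+\theta_2-\theta_1}$ and $|q^2/w|=q^{3-\theta_1-\theta_2}$ are
smaller than one. Hence $m_n-\kappa w^{-p}$ decays exponentially. There are two
cases.

\begin{itemize}
\item For $\theta_1+\theta_2=1$, we have $w=\pm1$ and
$\kappa w^{-p}=|\kappa|w^n$. The finite measure $\nu/(2-wt)$ has the moments
$w^n$. This follows by letting $r\uparrow1$ in
$\sum_n(rw)^nU_n(t)=(1-rwt+r^2)^{-1}$, where the right side is dominated by
$r^{-1}(2-wt)^{-1}$. The remark then gives
$\mu_0=\big(|\kappa|(2-wt)^{-1}+h\big)\nu$ with $h$ analytic. This density is
analytic on $(-2,2)$ and not identically zero, so it is positive almost
everywhere.

\item For $\theta_1+\theta_2>1$, we have $|w|<1$. An atom at $w+w^{-1}$ of mass
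\begin{equation}
 \kappa\,(w^{-1}-w)=\frac{[\theta_1+\theta_2-1]}{[\theta_1][\theta_2]}
\end{equation}
has the moments $\kappa(w^{-p}-w^p)$. The remark applies to $\mu_0$ minus this
atom. The difference is non-zero, since its total mass is
\begin{equation}
 1-\frac{[\theta_1+\theta_2-1]}{[\theta_1][\theta_2]}
 =\frac{[1-\theta_1][1-\theta_2]}{[\theta_1][\theta_2]}>0 .
\end{equation}
\end{itemize}
This proves the proposition in all cases.
\end{proof}

\subsection{The sectors $k\ge1$}

By \eqref{eq:fk}, the values of $F$ in the sector $k$ lie on an ellipse, which
surrounds its values in all the lower sectors. The growth of the moments of $F$
in $\repT(k)$ thus controls the Fourier coefficients of $\mu_k$.

\begin{Proposition}\label{prop:positive}
For $k\ge1$, the measure $\mu_k$ has a real-analytic density on the unit circle.
It is equivalent to the Lebesgue measure.
\end{Proposition}

\begin{proof}
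Call a sequence \emph{small} if it is $O(r^nq^{-nk/2})$ for some $r<1$. We
proceed in three steps.

First, the sequence $\langle u_k,U_n(F)u_k\rangle$ is small. For
$\theta_1+\theta_2<1$, this is \eqref{eq:bound}. Otherwise $a=b=0$, and $k\ge2$
is even. Up to a rotation, which does not change the moments, we then have
$u_k=\xi_{0,x}\otimes\eta$, where the link state $\eta$ consists of $k/2$ nested
arcs crossing the second seam. By \eqref{eq:exact}, the moments are
$O(q^{n(1-\theta_1-\theta_2)})$. This is small, because
$\theta_1+\theta_2-1<1\le k/2$.

Second, write $u_k=\wh u_k+\sum_j v_j$, with $v_j\in\repT^{[j]}(k)$ and
$0\le j\le k-2$. These components lie in orthogonal subspaces that are stable
under $F$, so
\begin{equation}\label{eq:split}
 \langle u_k,U_n(F)u_k\rangle=\int U_n\big(f_k(z)\big)\,\dd\mu_k(z)
 +\sum_j\langle v_j,U_n(F)v_j\rangle .
\end{equation}
For $j\ge1$, equations \eqref{eq:fk} and \eqref{eq:Tdecomp} show that $U_n(F)$
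has norm at most $(n+1)q^{-nj/2}$ on $\repT^{[j]}$. The term $j=0$ only occurs
for $k\ge2$. By Proposition~\ref{prop:zero}, the norm of $U_n(F)$ on
$\repT^{[0]}$ is at most $(n+1)q^{-n\theta}$, where
$\theta=\max(0,\theta_1+\theta_2-1)<1$. Each term of the sum in \eqref{eq:split}
is therefore small, and so is the integral.

Third, we use the identity $U_n(s+s^{-1})-U_{n-2}(s+s^{-1})=s^n+s^{-n}$ with
$s=A^kz$. It shows that
\begin{equation}
 A^{kn}\int z^n\,\dd\mu_k+A^{-kn}\int z^{-n}\,\dd\mu_k
\end{equation}
is small. Since $|A|=q^{1/2}$, we obtain
$\int z^{-n}\,\dd\mu_k=O(r^n+q^{kn})$. As $\mu_k$ is positive, its other Fourier
coefficients are the complex conjugates of these. They all decay exponentially,
so $\mu_k$ has a real-analytic density. By Proposition~\ref{prop:cyclic}, this
density is not identically zero. It therefore has finitely many zeros.
\end{proof}

\subsection{Fusion rules and tensor ideals}

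A direct integral depends only on the class of its measure. Inserting
Propositions~\ref{prop:zero} and~\ref{prop:positive} in \eqref{eq:Tdecomp}, we
obtain our main result.

\begin{Theorem}\label{thm:main}
Let $\delta>2$, and let $\repW_{a,x}$ and $\repW_{b,y}$ be in the principal or
complementary series, with parameters $\theta_1$ and $\theta_2$. If
$\theta_1+\theta_2\le1$, then
\begin{equation}
 \repW_{a,x}\boxtimes\repW_{b,y}\simeq\repL_{a+b}.
\end{equation}
This includes all products with a factor in the principal series. If
$\theta_1+\theta_2>1$, then
\begin{equation}
 \repC^{\veps_1}_{\theta_1}\boxtimes\repC^{\veps_2}_{\theta_2}\simeq
 \repL_0\oplus\repC^{\veps_1\veps_2}_{\theta_1+\theta_2-1}.
\end{equation}
Together with \eqref{eq:V}, these rules decompose the fusion product of any two
irreducible Hilbert modules.
\end{Theorem}

The Hilbert modules are the representations of a $C^*$-algebra \cite{GJ16}, so
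the irreducible ones carry the Fell topology. We call a closed set $\mathcal S$
of irreducible modules a \emph{closed tensor ideal} if it has the following
property: for $\repM\in\mathcal S$ and any irreducible $\repM'$, every
irreducible module weakly contained in $\repM\boxtimes\repM'$ belongs to
$\mathcal S$. For $\theta\in[0,1]$, let $\mathcal S_\theta$ be the set of
irreducible modules with parameter at most $\theta$.

\begin{Corollary}\label{cor:ideals}
The non-empty closed tensor ideals are exactly the sets $\mathcal S_\theta$, with
$\theta\in[0,1]$.
\end{Corollary}

\begin{proof}
The set $\mathcal S_\theta$ is defined by the condition
$\|f\|\le q^\theta+q^{-\theta}$, so it is closed. It is an ideal by
Theorem~\ref{thm:main} and \eqref{eq:V}.

Conversely, let $\mathcal S$ be a non-empty closed tensor ideal. If it contains
$\repV^+$ or $\repV^-$, it equals $\mathcal S_1$ by \eqref{eq:V}. Otherwise, we
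fuse one of its elements with principal series modules of both parities, and
obtain $\repL_0$ and $\repL_1$. The matrix coefficients of $\repW_{k,z}$ are
continuous in $z$, so these two modules weakly contain the whole principal
series. Thus $\mathcal S_0\subseteq\mathcal S$.

Let $\theta$ be the supremum of the parameters in $\mathcal S$. Suppose that
$\repC^{\veps_1}_{\theta_1}\in\mathcal S$ and $0<\theta'<\theta_1$. Fusing with
$\repC^{\pm}_{1+\theta'-\theta_1}$ shows that both modules $\repC^\pm_{\theta'}$
belong to $\mathcal S$. Since $\mathcal S$ is closed, it equals
$\mathcal S_\theta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quantum group interpretation}\label{sec:qg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a compact quantum group $K$, the unitary representations of its Drinfeld
double form a tensor category equivalent to the unitary Drinfeld center of
$\Rep K$ \cite{NY16}. Our category $\cC$ is $\Rep SU_{-q}(2)$. The category
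$\Rep SU_q(2)$ differs from it by a sign in the zigzag relation. We now check
that this sign does not affect the fusion rules.

Let $\mathcal D$ be the semion category. It has two simple objects $1$ and $s$,
with $s\otimes s\simeq1$, and it has a unitary braiding $\beta$. The object $s$
has dimension one, and its zigzag relation has the sign $-1$. Hence
$\Rep SU_q(2)$ is the subcategory of the Deligne product of $\cC$ and
$\mathcal D$ whose simple objects are the pairs $(X_n,s^n)$.

In both centers, every object is the sum of its even and odd parts. To an object
$(Z,\sigma)$ of parity $e$ in the center of $\cC$, we attach the ind-object
$(Z,s^e)$ with the half-braiding $\sigma\otimes\beta$. The non-zero morphism
spaces between powers of $s$ are one-dimensional. Therefore every unitary
half-braiding on $(Z,s^e)$ equals $\sigma\otimes\beta$ for a unique family of
unitaries $\sigma$, and the hexagon relation for $\beta$ shows that $\sigma$ is a
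half-braiding. We obtain an equivalence of the two centers as $C^*$-categories.
It preserves direct integrals. It also preserves the isomorphism class of each
tensor product, because $\beta$ is natural with respect to $s\otimes s\simeq1$.

Under this equivalence, the modules $\repW_{k,z}$ with $|z|=1$ give the principal
series representations of $SL_q(2,\Cbb)$ of lowest spin $k/2$. The modules
$\repC^+_\theta$ give the ordinary complementary series, and the modules
$\repC^-_\theta$ give its twist by the sign character, called the strange
complementary series in \cite{BR99}.

Finally, the representation category of a free orthogonal quantum group $O_Q^+$,
with $Q\bar Q=\pm1$, is unitarily monoidally equivalent to $\Rep SU_q(2)$ or
$\Rep SU_{-q}(2)$, where $q+q^{-1}=\Tr(Q^*Q)$ \cite{BDV06}. We have thus proved
the following statement.

\begin{Corollary}
Theorem~\ref{thm:main} and Corollary~\ref{cor:ideals} hold for the unitary
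representations of $SL_q(2,\Cbb)$ with $0<q<1$. They also hold for the Drinfeld
double of $O_Q^+$ whenever $\Tr(Q^*Q)>2$, and in particular for that of $O_N^+$
with $N\ge3$.
\end{Corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have decomposed all tensor products of two irreducible unitary representations
of the quantum Lorentz group. Multiplicity one comes from the uniqueness of
essential arc systems on a pair of pants. The presence of every sector comes from
the polynomial relations between $F$ and $\bar F$. The measure classes, and the
discrete summand, come from the growth of the moments of $F$. The threshold
$\theta_1+\theta_2=1$ does not depend on $q$, and it is the same as for
$SL(2,\Cbb)$.

Two questions are not addressed here. For $k\ge1$, we showed that the densities
are analytic, but we did not compute them. Doing so would extend the explicit
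formulas of \cite{BR00} to the complementary series. Moreover, the description of
the lowest-weight spaces by arc systems is specific to rank one, and complex
quantum groups of higher rank would require a replacement for it.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear independence of the link states}\label{app:basis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix, we prove Proposition~\ref{prop:basis}. Suppose that $\xi$ and
$\eta$ are link states of the two factors and that $\phi$ is a rectangular
diagram. Then $(\xi\otimes\eta)\phi$ is represented by a system of curves, so it
is a multiple of a link state of $\repT$. Every algebraic vector thus lies in the
span of the link states. It remains to prove that link states are algebraic and
that inequivalent ones are linearly independent.

In a link state of a standard module, call an arc \emph{short} if it joins two
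consecutive nodes $i,i+1$, with $1\le i<N$, and is parallel to the boundary
segment between them. For $m\ge b$ with $m\equiv b\bmod 2$, exactly one link
state $v_m$ of $\repW_{b,y}(m)$ has no short arc. Its $\frac12(m-b)$ arcs between
outer nodes are nested and cross the seam. The projector $P_m$ is the identity
plus a combination of diagrams that create a short arc. Hence $v_m$ has
coefficient one in $v_mP_m$, and $v_mP_m\neq0$. As $X_m$ is simple, $v_mP_m$ is a
non-zero multiple of an isometry $X_m\to Z'$.

Let $\gamma$ be an arc with both ends at the top of the disc, which runs closely
around the second hole and its seam. In each equivalence class of link states,
choose a representative $u$ with the smallest number $m$ of intersections with
$\gamma$. No part of $u$ then bounds a disc together with a part of $\gamma$.
After rotating the holes, the part of $u$ inside $\gamma$ is therefore $v_m$. The
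part outside $\gamma$ is a link state $v$ of $\repW_{a,x}(N+m)$ with no short arc
among its last $m$ nodes. We have
\begin{equation}\label{eq:cut}
 u=(v\otimes v_m)\,(1_{X^N}\otimes\cup_m),
\end{equation}
where $\cup_m\colon 1\to X^m\otimes X^m$ consists of $m$ nested cups. In
particular, $u$ is algebraic. The pair $(m,v)$ determines the class of $u$, so
different classes give different pairs.

Write $Z'=\bigoplus_lX_l\otimes H'_l$, and decompose
\begin{equation}
 \repT(N)=\bigoplus_l\Hom(X^N,\,Z\otimes X_l\otimes H'_l).
\end{equation}
The component of \eqref{eq:cut} of index $l$ vanishes for $l>m$. For $l=m$, it is
obtained by replacing $v_m$ by $v_mP_m$. Frobenius reciprocity identifies this
component, up to a non-zero factor, with
\begin{equation}
 v\,(1_{X^N}\otimes P_m)\in\repW_{a,x}(N+m).
\end{equation}
This vector equals $v$ plus a combination of link states that have a short arc
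among their last $m$ nodes. For fixed $m$, these vectors are thus linearly
independent as $v$ varies. Given a non-trivial linear relation between the chosen
representatives, we take the largest $m$ that occurs in it and project on the
component of index $m$. This gives a contradiction. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the coefficients of the half-braiding}\label{app:decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix, we prove Proposition~\ref{prop:decay} for $\repW=\repW_{k,z}$,
where $|z|=q^\theta$. We use the twisted XXZ spin chain \cite{PS90}.

Let $E=\Cbb^2$ have the orthonormal basis $e_+,e_-$. We send $X$ to $E$ and the
cup to
\begin{equation}
 q^{1/2}\,e_+\otimes e_-+q^{-1/2}\,e_-\otimes e_+ .
\end{equation}
This vector has squared norm $\delta$ and satisfies the zigzag relations. We thus
obtain a tensor $*$-functor $Y\mapsto E_Y$ from $\cC$ to Hilbert spaces, and such
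a functor does not increase norms. The operator $H$, given by $He_\pm=\pm e_\pm$
and extended additively to tensor powers, commutes with all morphisms. The space
$E_{X_n}$ has dimension $n+1$, and the eigenvalues of $H$ on it lie in $[-n,n]$.

Let $\repS_z(N)$ be the dual space of $E^{\otimes N}$. For $D$ as in \eqref{eq:D}
and $\psi\in\repS_z(N)$, we set
\begin{equation}\label{eq:xxz}
 \wh D\,\psi=\operatorname{tr}_{E_Y}\big((z^H\otimes\psi)\,D\big),
\end{equation}
where $\operatorname{tr}_{E_Y}$ is the ordinary partial trace. The trace is
cyclic and $z^H$ commutes with all morphisms, so \eqref{eq:xxz} is unchanged when
a morphism slides across the seam. It is also compatible with composition,
because $z^H$ is multiplicative on tensor products. Hence $\repS_z$ is a module
over the affine category. For $Y=X_n$, we compute the partial trace in an
orthonormal eigenbasis of $H$, and find
\begin{equation}\label{eq:xxzbound}
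 \|\wh D\,\psi\|\le(n+1)\,q^{-n\theta}\,\|D\|\,\|\psi\| .
\end{equation}

The covector dual to $e_+^{\otimes k}$ is killed by all caps. For $k\ge1$, it is
an eigenvector of $\Omega$ with eigenvalue $z$, where we orient $\Omega$ so that
it is the closure of the identity with $Y=X$. For $k=0$, it is an eigenvector of
$f$ with eigenvalue $z+z^{-1}$. We obtain a non-zero module map
$\repW_{k,z}\to\repS_z$. This map is injective. Indeed, the form on $\repW_{k,z}$
is non-degenerate, so every non-zero vector is sent by some diagram to a non-zero
multiple of $\xi_{k,z}$.

The embedding need not be isometric, but $\repW(N)$ and $\repW(N')$ are
finite-dimensional. For fixed $\xi$ and $\xi'$, equations \eqref{eq:action} and
\eqref{eq:xxzbound} therefore give
\begin{equation}
 \big|\Tr\big(\Delta_n(\xi',\xi)\,D\big)\big|
 =|\langle\xi',\wh D\,\xi\rangle|\le C\,(n+1)\,q^{-n\theta}\,\|D\|,
\end{equation}
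with $C$ independent of $n$ and $D$. We now write $\Delta=\Delta_n(\xi',\xi)$ and
choose $D=\Delta^*$. For $n\ge N$, every simple summand of $X_n\otimes X^N$ has
quantum dimension at least $[n-N+1]\ge q^{N-n}$. Hence
\begin{equation}
 q^{N-n}\,\|\Delta\|^2\le\Tr(\Delta^*\Delta)=\Tr(\Delta\Delta^*)
 \le C\,(n+1)\,q^{-n\theta}\,\|\Delta\| .
\end{equation}
This proves the estimate for $n\ge N$. The finitely many other values of $n$ are
absorbed in the constant. \qed

\end{document}
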